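\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{Smaller first zeros of $L$-functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\noindent\refstepcounter{remark}\textbf{Remark \theremark} }{\par\medskip}
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Under the generalised Riemann hypothesis, Bernard bounded the lowest zero among the even, respectively odd, newforms of large prime level by $0.2185\ldots$, respectively $0.3877\ldots$, times the mean spacing. We lower these constants to $1/5$ and $0.374$ for all large prime levels, and to $1/6$ and $1/3$ for almost all of them. The bound $0.374$ extends to symplectic families, among them the quadratic characters. The other three bounds need the Riemann hypothesis for Dirichlet $L$-functions only. In the random matrix model, $1/6$ and $1/3$ cannot be beaten with Fourier support $2$.
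\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preview of results}

Random matrix theory predicts that a large natural family of $L$-functions has members with a zero much closer to the central point than the mean spacing. Hughes and Rudnick \cite{HR} deduced a first bound in this direction from the one-level density. Bernard (\cite{Be}, theorem 1) solved the underlying extremal problem for each type of symmetry, and Carneiro, Chirre and Milinovich \cite{CCM} gave a second solution. With the Riemann hypothesis and Fourier support $(-2,2)$, the resulting bound is
$$0.2185\ldots \mbox{ for the density } W[SO^+], \qquad 0.3877\ldots \mbox{ for the density } W[Sp].$$
The first constant applies to even newforms of prime level. The second applies to odd newforms and to quadratic characters. Centered moments have since been brought to the problem (\cite{TM}, \cite{CH}) without lowering these constants. We lower both by giving each member of the family a weight, namely the square of a mollifier.

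\paragraph*{Newforms of prime level}
Fix an even weight $k\geq 2$. For a prime $N$, let $H_k^*(N)$ be the set of newforms of weight $k$ and level $N$, and let $H_k^\pm(N)$ be the subset with root number $\varepsilon(f)=\pm1$. Let $\tilde\gamma_{f,1}$ be $\frac{\log N}{2\pi}$ times the least non-negative ordinate of a non-trivial zero of $L(f,s)$. As in \cite{Be}, one central zero is discarded when $\varepsilon(f)=-1$. Put
$$\m^\pm(N)=\min_{f\in H_k^\pm(N)}\tilde\gamma_{f,1}.$$
We write (D) for the Riemann hypothesis for all Dirichlet $L$-functions, including $\zeta$.

\begin{theorem}\label{th1} Assume \emph{(D)}.
\begin{enumerate}
\item As $N$ tends to infinity through the primes,
$$\limsup \m^+(N)\leq \frac15 \qquad\mbox{and}\qquad \limsup\m^-(N)\leq\frac25 .$$
\item Let $3/2<\theta<2$ and $\epsilon>0$. All but $O(Q^{2\theta-3})$ primes $N\in[Q,2Q]$ satisfy
$$\m^+(N)\leq\frac1{2(1+\theta)}+\epsilon\qquad\mbox{and}\qquad \m^-(N)\leq\frac1{1+\theta}+\epsilon .$$
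Hence, along a set of primes of relative density one,
$$\limsup \m^+(N)\leq \frac16 \qquad\mbox{and}\qquad \limsup\m^-(N)\leq\frac13 .$$
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the zeros of $L(f,s)$. The zero we find is on the critical line if $f$ is even. If $f$ is odd, it is on the critical line or on the real axis. Hypothesis (D) is already needed for Bernard's constants, through the density theorem of \cite{ILS}. A proof of (D) has been announced by Alp\"oge \cite{Al}; we keep it as a hypothesis. For $k=2$, the bounds $1/4$ and $1/2$ hold with no hypothesis (remark \ref{rem:unc}).
\end{remark}

\begin{remark}
Under the generalised Riemann hypothesis, Chandee, Li and Milinovich \cite{CLM} reach the support $(-3,3)$ on average over squarefree levels. With Bernard's theorem this gives small zeros for some of these levels, but says nothing about prime levels.
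\end{remark}

\paragraph*{Symplectic families}
The constant $2/5$ is slightly larger than $0.3877$. When the Riemann hypothesis is granted for the family, a second argument does better than both.

\begin{theorem}\label{th2}
\begin{enumerate}
\item Let $\mathcal F=\bigcup\mathcal F(Q)$ be a family of self-dual $L$-functions satisfying the Riemann hypothesis. Assume that its densities of every level are symplectic for total support less than $2$ (see subsection \ref{ss:stat}). Then
$$\limsup_{Q\to+\infty}\ \min_{f\in\mathcal F(Q)}\tilde\gamma_{f,1}\leq 0.374 .$$
\item Assume \emph{(D)} and the Riemann hypothesis for the $L$-functions of odd newforms. Then $\limsup\m^-(N)\leq0.374$ as $N$ tends to infinity through the primes.
\end{enumerate}
\end{theorem}

Under (D), the first part applies to the functions $L(s,\chi_{8d})$ with $d\in[Q,2Q]$ odd and squarefree, by theorem 1.1 of Entin, Roditty-Gershon and Rudnick \cite{ERR}.

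\paragraph*{What remains open}
All these upper limits should be $0$, and we do not prove this. Section \ref{sec:limit} shows that, in the matrix model, the functions of $\theta$ in theorem \ref{th1} are best possible for mollifiers of total length $N^\theta$. It also shows that densities with support $2$ cannot give less than $1/6$ and $1/3$. We reach these two values for almost all prime levels, but not for all.

\paragraph*{Origin of the ideas}
Detecting sign changes with the square of a mollifier goes back to Selberg \cite{Se}, and mollifiers for newforms were developed in \cite{IS}. Weighting a sum over zeros by the square of a Dirichlet polynomial is the method of Montgomery and Odlyzko \cite{MO}. The factor $x^2-\beta^2$ comes from \cite{HR}, and the treatment of Kloosterman sums under (D) follows \cite{ILS}. Section \ref{sec:limit} adapts the discrete ensembles of Tao \cite{Ta} and of Lagarias and Rodgers \cite{LR}, using the cubature of \cite{BSX}.

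\subsection{Notations}

\begin{itemize}
\item $Q$ is large, $\LL=\log Q$, and $N$ is a prime in $[Q,2Q]$. The small number $\epsilon>0$ may change from line to line. Implied constants may depend on $k$, $\theta$, $\epsilon$ and the test functions.
\item $e(x)=e^{2\pi ix}$, $\widehat\Phi(v)=\int_\R\Phi(x)e(-xv)dx$ and $W(x)=W[Sp](x)=1-\frac{\sin2\pi x}{2\pi x}$.
\item For $P\in\mathcal C_c^\infty(\R)$, put $\widetilde P(z)=\int_\R P(u)e^{zu}du$. It decays rapidly on vertical lines, and $P(u)=\frac1{2\pi i}\int_{(\sigma)}\widetilde P(z)e^{-zu}dz$. This transform sends $\widehat\Phi$ to $\Phi(z/2\pi i)$.
\item $\tau$ is the divisor function, and $G_\chi(n)=\sum_{x\bmod c}\chi(x)e(nx/c)$ for a character $\chi$ modulo $c$.
\end{itemize}
For $1\leq\Re z\leq4$ we have, uniformly,
\begin{equation}\label{zeta}
\zeta(1+z/\LL)\ll\LL\qquad\mbox{and}\qquad \zeta(1+z/\LL)^{-1}\ll|z|^2/\LL,
\end{equation}
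while $\zeta(1+z/\LL)\sim\LL/z$ for fixed $z$.

\subsection{Statistics of higher level}\label{ss:stat}

In theorem \ref{th2}, each $\mathcal F(Q)$ is a finite set with a probability measure, whose mean is written $\E_{\mathcal F(Q)}$. The normalised ordinates are $\tilde\gamma_{f,j}$, $j\in\Z^*$, with $\tilde\gamma_{f,-j}=-\tilde\gamma_{f,j}$, a forced central zero being omitted. We put $D^*[\Phi](f)=\sum_j\Phi(\tilde\gamma_{f,j})$.

The assumption is the following. Let $r\geq1$, and let $\Phi$ be a Schwartz function on $\R^r$, even in each variable, with $\widehat\Phi$ supported in $|v_1|+\dots+|v_r|<2$. Then the mean of
$$\sum_{j_1,\dots,j_r\in\Z^*}\Phi(\tilde\gamma_{f,j_1},\dots,\tilde\gamma_{f,j_r})$$
has the same limit as the corresponding mean over $USp(2n)$ when $n\to+\infty$. There the zeros are replaced by the numbers $n\vartheta/\pi$, where $\vartheta\in\R$ and $e^{i\vartheta}$ is an eigenvalue. By inclusion and exclusion, this is equivalent to the usual formulation with distinct $|j_i|$.

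\section{Mollified averages over newforms}\label{sec:av}

This part contains the arithmetic estimates used in both theorems. We assume (D) throughout it.

\subsection{The trace formula}

For a real function $P\in\mathcal C_c^\infty(\R)$, define
\begin{equation}\label{moll}
M_P(f)=\sum_{m\geq1}\frac{\mu(m)\lambda_f(m)}{\sqrt m}P\Big(\frac{\log m}{\LL}\Big).
\end{equation}
For $i=1,2$, let $P_i$ be supported in $(-\infty,\kappa_i]$ with $0<\kappa_i<1$, and put $X=Q^{\kappa_1+\kappa_2}$. The Hecke relations give $M_{P_1}M_{P_2}=\sum a(m)\lambda_f(m)m^{-1/2}$, where
\begin{equation}\label{coef}
a(m)=\sum_{d\geq1}\frac1d\sum_{m_1m_2=m}\ \prod_{i=1}^2\mu(dm_i)P_i\Big(\frac{\log dm_i}\LL\Big).
\end{equation}
These coefficients are $O(Q^\epsilon)$ and vanish unless $m\leq X$ and $N\nmid m$.

Let $\omega(f)=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$. For $N\nmid mn$, with sums over $f\in H_k^*(N)$,
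\begin{align*}
\sum_f\omega(f)\lambda_f(m)\lambda_f(n)&=\delta_{mn}+2\pi i^{-k}\sum_{N|c}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)+O\Big(\frac{\tau(m)\tau(n)}N\Big),\\
\sum_f\omega(f)\varepsilon(f)\lambda_f(m)\lambda_f(n)&=2\pi\sum_{(c,N)=1}\frac{S(m\overline N,n;c)}{c\sqrt N}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt N}\Big)+O\Big(\frac{\tau(m)\tau(n)}{N^{3/2}}\Big).
\end{align*}
These are Petersson's formulas for the pairs of cusps $(\infty,\infty)$ and $(\infty,0)$ (\cite{Iw}, chapters 3 and 4), since $\varepsilon(f)$ is $i^k$ times the eigenvalue of the Fricke involution $w_N$. The error terms come from the oldforms. Indeed, the forms $g\pm g|w_N$, with $g$ an eigenform of level one, are an orthogonal basis of the old space. Their squared norms are $2\langle g,g\rangle(1\pm\lambda_g(N)\sqrt N/(N+1))$, with $\langle g,g\rangle\asymp N$ (\cite{ILS}, section 2). In the second formula the two forms occur with opposite signs, which saves a further $N^{1/2}$.

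Now let $b(n)\ll Q^\epsilon$ be supported on the integers $n\leq Z$ prime to $N$, where $XZ\leq Q^3$. Put $B(f)=\sum b(n)\lambda_f(n)n^{-1/2}$. The moduli $c>Q^{10}$ are negligible by Weil's bound. For the others we use
$$S(m\overline \ell,n;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\chi(\ell)G_\chi(m)G_\chi(n)\qquad((\ell,c)=1)$$
and, for $0<\sigma<1/2$,
$$J_{k-1}(4\pi y)=\frac1{2\pi i}\int_{(\sigma)}j(z)(2\pi y)^{2z}dz,\qquad j(z)=\frac{\Gamma(\frac{k-1}2-z)}{\Gamma(\frac{k+1}2+z)}\ll_\sigma(1+|z|)^{-1-2\sigma}.$$
We obtain
\begin{align}
\sum_f\omega(f)M_{P_1}M_{P_2}B&=\sum_n\frac{a(n)b(n)}n+K_0+O\big(Q^{\epsilon-1}\sqrt{XZ}\big),\label{pet0}\\
\sum_f\omega(f)\varepsilon(f)M_{P_1}M_{P_2}B&=K_1+O\big(Q^{\epsilon-3/2}\sqrt{XZ}\big).\label{pet1}
\end{align}
Here
\begin{align*}
K_0&=2\pi i^{-k}\sum_{c\leq Q^{10},\,N|c}\frac1{\varphi(c)}\sum_{\chi\bmod c}\frac1{2\pi i}\int_{(\sigma)}j(z)\Big(\frac{2\pi}c\Big)^{2z}A_\chi(z)B_\chi(z)dz,\\
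K_1&=\frac{2\pi}{\sqrt N}\sum_{c\leq Q^{10}}\frac1{\varphi(c)}\sum_{\chi\bmod c}\frac{\chi(N)}{2\pi i}\int_{(\sigma)}j(z)\Big(\frac{2\pi}{c\sqrt N}\Big)^{2z}A_\chi(z)B_\chi(z)dz,
\end{align*}
$$A_\chi(z)=\frac1{\sqrt c}\sum_ma(m)G_\chi(m)m^{z-1/2},\qquad B_\chi(z)=\frac1{\sqrt c}\sum_nb(n)G_\chi(n)n^{z-1/2}.$$

\subsection{Bounds for the Kloosterman terms}

In this subsection $c\leq Q^{10}$, $\sigma=\Re z\in[0,1/2]$ and $Q_z=Q(1+|z|)$. If $\chi$ has conductor $r$, then $|G_\chi(n)|\leq\tau(c)\sqrt r\,(n,c/r)$ (\cite{IK}, lemma 3.2). So, if $n=gn'$ with $g|c^\infty$ and $(n',c)=1$,
\begin{equation}\label{gauss}
G_\chi(n)=\overline\chi(n')G_\chi(g)\qquad\mbox{and}\qquad|G_\chi(g)|\leq\tau(c)\sqrt{cg}.
\end{equation}
There are $O(Q^\epsilon)$ such integers $g\leq Q^3$. We also use the standard consequences of (D): for $d,y\leq Q^3$, each of
\begin{equation}\label{grh}
\begin{gathered}
\sum_{n\leq y,\,(n,d)=1}\frac{\mu(n)\chi(n)}{n^{1/2-it}},\qquad\qquad\sum_{n\leq y}\frac{\chi(n)}{n^{1/2-it}}\quad(\chi\neq\chi_0),\\
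\sum_{p\leq y}\frac{\chi(p)\log p}{p^{1/2-it}}-1_{\chi=\chi_0}\int_1^y\frac{dx}{x^{1/2-it}}
\end{gathered}
\end{equation}
is $O(Q_{it}^\epsilon)$.

\begin{lemma}\label{lem:A} For every character $\chi$ modulo $c$, we have $A_\chi(z)\ll X^\sigma Q_z^\epsilon$.
\end{lemma}
\begin{proof}
In (\ref{coef}) the $m_i$ are squarefree. Write $m_i=g_in_i$ with $g_i=(m_i,c)$, and fix $d$, $g_1$, $g_2$. By (\ref{gauss}), the sums over $n_1$ and $n_2$ separate. Each is
$$\sum_{(n,d)=1}\mu(n)\overline\chi(n)n^{z-1/2}P_i\Big(\frac{\log dg_in}{\LL}\Big)\ll (Q^{\kappa_i}/g_i)^\sigma Q_z^\epsilon$$
by (\ref{grh}) and partial summation. The remaining factor is at most $\tau(c)(g_1g_2)^\sigma/d$. We sum over $g_1,g_2|c$ and $d\leq Q$.
\end{proof}

\begin{lemma}\label{lem:K} Suppose that
\begin{equation}\label{hypB}
B_\chi(z)=1_{\chi=\chi_0}B_c^\sharp(z)+O(Z^\sigma Q_z^\epsilon),
\end{equation}
where $B_c^\sharp$ is entire and $B_c^\sharp(z)\ll Z^{1/2+\sigma}Q^\epsilon$. Let $K_1^\sharp$ be the contribution of $B_c^\sharp$ to $K_1$. Then
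$$|K_0|+|K_1-K_1^\sharp|\ll Q^{\epsilon-1}\sqrt{XZ}\qquad\mbox{and}\qquad K_1^\sharp\ll Q^\epsilon\sqrt{Z/Q}.$$
If $b$ and $B_c^\sharp$ do not depend on $N$, we also have
$$\sum_{Q\leq N\leq2Q}|K_1-K_1^\sharp|^2\ll Q^\epsilon(1+XZQ^{-2}).$$
\end{lemma}
\begin{proof}
In the terms containing $B_c^\sharp$, take $\sigma$ close to $0$. Each integral is $O(Q^\epsilon\sqrt Z)$, and there is one character for each $c$. This gives the bound for $K_1^\sharp$, and a contribution $O(Q^{\epsilon-1}\sqrt Z)$ to $K_0$.

For the other terms, put $Y=\sqrt{XZ}$ in $K_0$ and $Y=\sqrt{XZ/Q}$ in $K_1$. Split the moduli into ranges $C<c\leq2C$. Take $\sigma$ close to $0$ if $C\leq Y$, and close to $1/2$ otherwise. By lemma \ref{lem:A}, each integral converges absolutely and is $O(Q^\epsilon\min(1,Y/C))$. Summing over $\chi$ and $c$ proves the first bound.

For the mean square, write $c=r\ell$, where $\chi$ is induced by a primitive character $\psi$ modulo $r$. Then $\chi(N)=\psi(N)1_{N\nmid \ell}$. Fix $C$, $\ell$ and $z$, and apply the dual form of the large sieve (\cite{IK}, theorem 7.13),
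$$\sum_{N\leq2Q}\Big|\sum_{r\leq2C}\ \sum_{\psi\bmod r\ \mathrm{primitive}}x_\psi\psi(N)\Big|^2\ll(Q+C^2)\sum_\psi|x_\psi|^2.$$
There are $O(C^2/\ell^2)$ characters $\psi$, and each carries the factor $1/\varphi(c)\ll Q^\epsilon/C$. Minkowski's inequality therefore bounds the square root of our sum by
$$Q^{\epsilon-1/2}\sum_C\sum_{\ell\leq2C}\frac{(Q+C^2)^{1/2}}{\ell}\min\Big(1,\frac YC\Big)\ll Q^\epsilon\Big(1+\frac Y{\sqrt Q}\Big).$$
\end{proof}

\section{The smallest zero of a family of newforms}\label{sec:new}

This part is devoted to theorem \ref{th1}. Fix $\beta>0$, and put $\alpha=2\pi\beta$ and $t=\alpha/\LL$. Everything rests on the following first moment.

\begin{proposition}\label{pro:first} Assume \emph{(D)}. Let $3/2\leq\theta<2$, and let $P\in\mathcal C_c^\infty(\R)$ be real and supported in $(-\infty,\theta/2)$. Put
$$I(P)=\int_0^\infty(P'(u)^2-\alpha^2P(u)^2)du+i\alpha P(0)^2,\qquad C_0=\prod_p\Big(1+\frac1{p(p-1)}\Big).$$
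Then
$$\sum_{f\in H_k^*(N)}\omega(f)L(f,\tfrac12+it)M_P(f)^2=\frac{C_0}\LL\big(I(P)+o(1)\big),$$
uniformly for all primes $N\in[Q,2Q]$ if $\theta=3/2$, and for all but $O(Q^{2\theta-3})$ of them if $\theta>3/2$.
\end{proposition}

\paragraph*{Sketch of the proof}
\begin{itemize}
\item In subsection \ref{ss:main}, we evaluate the diagonal term.
\item In subsection \ref{ss:err}, we show that the other terms are negligible.
\item In subsection \ref{ss:sign}, we choose $P$ so that the completed moment has argument $\pi\beta(1+\theta)$. Even forms give its real part and odd forms give its imaginary part. When either part is negative, there is a zero.
\end{itemize}

\subsection{The diagonal term}\label{ss:main}

We take $P_1=P_2=P$ in (\ref{coef}).

\begin{lemma}\label{lem:diag} Unconditionally, $\sum_ma(m)m^{-1-it}=C_0\LL^{-1}(I(P)+o(1))$.
\end{lemma}
\begin{proof}
With $s_i=z_i/\LL$, the sum is $(2\pi i)^{-2}\int_{(2)}\int_{(2)}\widetilde P(z_1)\widetilde P(z_2)\,\Pi\,dz_1dz_2$, where
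\begin{align*}
\Pi&=\prod_p\big(1+p^{-1-s_1-s_2}-p^{-1-it-s_1}-p^{-1-it-s_2}+p^{-2-2it-s_1-s_2}\big)\\
&=\frac{\zeta(1+s_1+s_2)}{\zeta(1+it+s_1)\zeta(1+it+s_2)}\,\Pi_0 .
\end{align*}
The Euler factors of $\Pi_0$ are $1+O(p^{-2})$ uniformly, and $\Pi_0\to C_0$ for fixed $z_1,z_2$. By (\ref{zeta}) and dominated convergence, $\LL/C_0$ times the sum tends to
$$\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widetilde P(z_1)\widetilde P(z_2)\frac{(z_1+i\alpha)(z_2+i\alpha)}{z_1+z_2}dz_1dz_2 .$$
Since $(z_1+z_2)^{-1}=\int_0^\infty e^{-(z_1+z_2)u}du$, this equals $\int_0^\infty(i\alpha P-P')^2du=I(P)$.
\end{proof}

\subsection{Proof of proposition \ref{pro:first}}\label{ss:err}

We may take $X=Q^{\theta-\delta}$ for some $\delta>0$. Put $Z_2=Q^{\theta-1}$ and $Z_1=N/Z_2$. The approximate functional equation (\cite{IK}, theorem 5.3) reads
$$L(f,\tfrac12+it)=\sum_n\frac{\lambda_f(n)}{n^{1/2+it}}V_t\Big(\frac n{Z_1}\Big)+\varepsilon(f)e^{-2i\phi}\sum_n\frac{\lambda_f(n)}{n^{1/2-it}}V_{-t}\Big(\frac n{Z_2}\Big).$$
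Here $\phi$ is the argument of $(\sqrt N/2\pi)^{it}\Gamma(k/2+it)$, and
$$V_t(y)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(k/2+it+w)}{\Gamma(k/2+it)}(2\pi y)^{-w}\frac{dw}w .$$
This incomplete gamma function has bounded variation and decays exponentially. We may therefore stop the two sums at $Z=Z_1Q^\epsilon$ and $Z=Z_2Q^\epsilon$, both smaller than $N$. By (\ref{gauss}), (\ref{grh}) and partial summation, both sequences satisfy (\ref{hypB}) with $B_c^\sharp=B_{\chi_0}$.

We apply (\ref{pet0}) to the first sum. Since $XZ_1\ll Q^{2-\delta}$, the term $K_0$ and the error term are bounded by a negative power of $Q$. In the diagonal term, move the integral defining $V_t$ to $\Re w=-1/2$. Lemma \ref{lem:A} with $c=1$ gives
$$\sum_m\frac{a(m)}{m^{1+it}}V_t\Big(\frac m{Z_1}\Big)=\sum_m\frac{a(m)}{m^{1+it}}+O(Q^\epsilon Z_1^{-1/2}),$$
and lemma \ref{lem:diag} provides the main term.

We apply (\ref{pet1}) to the second sum, whose coefficients do not depend on $N$. Here $XZ_2=Q^{2\theta-1-\delta}$. The error term and $K_1^\sharp$ are $O(Q^{\theta/2-1+\epsilon})$. If $\theta=3/2$, lemma \ref{lem:K} gives $K_1-K_1^\sharp\ll Q^{\epsilon-\delta/2}$ for every $N$. If $\theta>3/2$, it shows that the number of primes with $|K_1-K_1^\sharp|>\LL^{-2}$ is
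$$\ll Q^\epsilon(1+Q^{2\theta-3-\delta})\ll Q^{2\theta-3}.$$
This proves the proposition. \hfill$\Box$

\subsection{Choice of the mollifier}\label{ss:sign}

Let $P_0(u)=\sin\big(\alpha(\theta/2-u)\big)$ on $[0,\theta/2]$, and $P_0(u)=0$ for $u>\theta/2$. Then
$$I(P_0)=\alpha\sin(\pi\beta\theta)\cos(\pi\beta\theta)+i\alpha\sin^2(\pi\beta\theta)=\alpha\sin(\pi\beta\theta)e^{i\pi\beta\theta}.$$
The functional $I$ is continuous on the Sobolev space $H^1(0,\infty)$. In that space, $P_0$ is a limit of functions $P$ allowed in proposition \ref{pro:first}. Moreover $e^{i\phi}\to e^{i\pi\beta}$. So, for a suitable fixed $P$, large $Q$ and $N$ not exceptional, the number
\begin{equation}\label{phase}
\frac{\LL}{C_0}\sum_f\omega(f)\,e^{i\phi}L(f,\tfrac12+it)\,M_P(f)^2
\end{equation}
is as close as we wish to $\alpha\sin(\pi\beta\theta)\,e^{i\pi\beta(1+\theta)}$.

\paragraph*{End of the proof of theorem \ref{th1}}
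Let $\Lambda(f,s)=(\sqrt N/2\pi)^s\Gamma(s+\frac{k-1}2)L(f,s)$. The number $e^{i\phi}L(f,\frac12+it)$ is a positive multiple of $\Lambda(f,\frac12+it)$. It is real if $f$ is even and purely imaginary if $f$ is odd. The weights $\omega(f)M_P(f)^2$ are non-negative.

Take $\beta$ slightly larger than $1/(2(1+\theta))$. Then (\ref{phase}) has negative real part, so $\Lambda(f,\frac12+it)<0$ for some even $f$. Since $L(f,\frac12)\geq0$ by \cite{Gu}, there is a zero $\frac12+i\gamma$ with $0\leq\gamma<t$.

Now take $\beta$ slightly larger than $1/(1+\theta)$, so that $\beta\theta<1$. Then (\ref{phase}) has negative imaginary part. Hence, for some odd $f$, the entire function $\Lambda(f,s)/(s-\frac12)$ is negative at $\frac12+it$. It is positive at $s=2$, and it is real on the segments $[\frac12,2]$ and $[\frac12,\frac12+it]$. It therefore vanishes on one of them.

In both cases $\tilde\gamma_{f,1}\leq\beta\log N/\LL=\beta+o(1)$. The choice $\theta=3/2$ gives the first part of the theorem, and $\theta>3/2$ gives the second. The last assertion follows by letting $\theta\to2$ and $\epsilon\to0$ slowly enough with $Q$. \hfill$\Box$

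\begin{remark}\label{rem:unc}
For $k=2$ and bounded $t$, Bettin (\cite{Bet}, theorem 1.1) proved unconditionally that
$$\sum_f\omega(f)\lambda_f(m)L(f,\tfrac12+it)=m^{-1/2-it}+O(m^{1/2}N^{\epsilon-1}).$$
With lemma \ref{lem:diag}, this gives the formula of proposition \ref{pro:first} for $\theta=1$ and every $N$. Hence $\limsup\m^+(N)\leq1/4$ and $\limsup\m^-(N)\leq1/2$ without (D).
\end{remark}

\section{The smallest zero in the symplectic case}\label{sec:sp}

We turn to theorem \ref{th2}. Let $P_1,P_2$ be real and smooth, with $P_i$ compactly supported in $(0,\kappa_i)$ and $\kappa_i\leq1/2$. Let $\Phi$ be an even Schwartz function with $\widehat\Phi$ supported in $|v|<2-\kappa_1-\kappa_2$. We call such a triple admissible, and we put
$$J(\Phi,P_1,P_2)=\int_\R\Phi(x)\Big[W(x)\int_0^\infty P_1P_2\,du+P_1^\flat(x)P_2^\flat(x)\Big]dx,$$
where $P^\flat(x)=2\int_0^\infty P(u)\sin(\pi(1+2u)x)du$.

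\begin{proposition}\label{pro:dens}
\begin{enumerate}
\item In the first case of theorem \ref{th2}, there are real functions $M_{P,\eta}$ on $\mathcal F$ and constants $C_\eta>0$ such that, for every admissible triple,
$$\lim_{\eta\to0}\ \lim_{Q\to+\infty}C_\eta^{-1}\,\E_{\mathcal F(Q)}\big(D^*[\Phi]M_{P_1,\eta}M_{P_2,\eta}\big)=J(\Phi,P_1,P_2).$$
\item In the second case, with $Q=N$ and $M_P$ as in (\ref{moll}), every admissible triple satisfies
$$\lim_{N\to+\infty}\frac{\pi^2}{3\LL}\sum_{f\in H_k^-(N)}\omega(f)D^*[\Phi]M_{P_1}M_{P_2}=J(\Phi,P_1,P_2).$$
\end{enumerate}
\end{proposition}

The term $P_1^\flat P_2^\flat$ is the source of the gain. It acts as an additional zero, whose position we control through $P$. Both proofs lead to the following expression for $J$.

\begin{lemma}\label{lem:J} We have
\begin{multline}\label{Jint}
J=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\frac{\widetilde P_1(z_1)\widetilde P_2(z_2)}{z_1+z_2}\Big\{\widehat\Phi(0)-\frac{\Phi(0)}2+2\int_0^\infty\widehat\Phi(v)(e^{-z_1v}+e^{-z_2v})dv\\
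+\frac1{2\pi i}\int_{(1)}\Phi\Big(\frac z{2\pi i}\Big)e^{-z}\frac{(z_1-z)(z_2-z)}{(z_1+z)(z_2+z)}\frac{dz}z\Big\}dz_1dz_2 .
\end{multline}
\end{lemma}
\begin{proof}
Use the identity
$$\frac{(z_1-z)(z_2-z)}{z(z_1+z_2)(z_1+z)(z_2+z)}=\frac1{z(z_1+z_2)}-\frac2{(z_1+z)(z_2+z)}$$
and write each factor $1/w$ as $\int_0^\infty e^{-wu}du$. The right member of (\ref{Jint}) becomes
\begin{multline*}
\Big(\widehat\Phi(0)-\frac{\Phi(0)}2+\int_1^\infty\widehat\Phi\Big)\int P_1P_2\\
+2\iint P_1(u)P_2(u')\big[\widehat\Phi(u-u')-\widehat\Phi(1+u+u')\big]du\,du'.
\end{multline*}
The first bracket is $\int\Phi W$. The second term is $\int\Phi P_1^\flat P_2^\flat$, because $2\sin x\sin y=\cos(x-y)-\cos(x+y)$.
\end{proof}

\subsection{A mollifier built from the zeros}

Here we prove the first part of proposition \ref{pro:dens}. If $\Psi$ is an even Schwartz function and $h(v)=2v\widehat\Psi(v)$ for $v\geq0$, put
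$$T(h)=D^*[\Psi]-\widehat\Psi(0)+\frac{\Psi(0)}2,\qquad\langle h,h'\rangle=\int_0^\infty h(v)h'(v)\frac{dv}v,\qquad \mathcal E(h)=e^{T(h)-\langle h,h\rangle/2}.$$
We regard $\mathcal E(h)$ as a power series in $h$. Its part $\mathcal E_r(h)$ of degree $r$ is linear in the kernel $h(v_1)\cdots h(v_r)$. It thus extends to all kernels which are $v_1\cdots v_r$ times a Schwartz function even in each variable.

\begin{lemma}\label{lem:swap} For $r\geq1$,
$$\lim_{Q\to+\infty}\E_{\mathcal F(Q)}\,\mathcal E_r(h)=-\frac1{2\,r!}\int_{\substack{v\in\R^r\\ v_1+\dots+v_r>1}}\ \prod_{i=1}^r\Big(-h(|v_i|)\frac{dv_i}{v_i}\Big),$$
in the sense that both members agree on every kernel supported in $\sum|v_i|<2$.
\end{lemma}
\begin{proof}
By assumption, we may compute in $USp(2n)$. The identity of Basor and Ehrhardt (\cite{BE}, proposition 4.1), combined with Weyl's integration formula, states that for a finite sequence $(x_j)_{j\geq1}$
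$$\int_{USp(2n)}\exp\Big(\sum_j\frac{x_j}j\mathrm{Tr}\,U^j\Big)dU=\exp\Big(\sum_j\frac{x_j^2-x_{2j}}{2j}\Big)\det(\delta_{ij}-c_{i+j})_{i,j>n},$$
where $\sum_{\ell\in\Z}c_\ell y^\ell=\exp(-\sum_jx_j(y^j-y^{-j})/j)$. Give $x_j$ the weight $j$. Every monomial of $c_\ell$ has weight at least $\ell$, so the minors of order two or more contain only weights above $4n$. Below that weight, the determinant equals $1-\sum_{\ell>n}c_{2\ell}$.

Take $x_j=h(j/2n)$. Poisson summation gives $T(h)=\sum_jx_j\mathrm{Tr}\,U^j/j+\Psi(0)/2$. The support of the kernel allows only weights below $4n$. In each degree, all the sums are then Riemann sums of bounded, piecewise smooth functions. In particular, $\sum x_j^2/j$ becomes $\langle h,h\rangle$ and $\sum x_{2j}/2j$ becomes $\Psi(0)/2$. Finally $-\sum_{\ell>n}c_{2\ell}$ becomes the stated integral, the factor $1/2$ being due to the parity of the index.
\end{proof}

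Fix a smooth function $\rho$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $h_z(v)=\rho(v/\eta)e^{-zv}$ and
$$M_{P,\eta}=\sum_{r\geq0}\frac1{2\pi i}\int_{(2)}\widetilde P(z)\mathcal E_r(h_z)dz .$$
The term of degree $r$ has kernel $P(v_1+\dots+v_r)\prod\rho(v_i/\eta)$, which vanishes for $r>1/\eta$. Thus $M_{P_i,\eta}$ is a real, finite combination of multiple sums over zeros, of total support less than $\kappa_i$. Lemma \ref{lem:swap} therefore applies to $D^*[\Phi]M_{P_1,\eta}M_{P_2,\eta}$.

Let $g(v)=2v\widehat\Phi(v)$ and $h=h_{z_1}+h_{z_2}$. From $\mathcal E(h)\mathcal E(h')=e^{\langle h,h'\rangle}\mathcal E(h+h')$ we get
$$D^*[\Phi]\,\mathcal E(h_{z_1})\mathcal E(h_{z_2})=e^{\langle h_{z_1},h_{z_2}\rangle}\Big(\widehat\Phi(0)-\frac{\Phi(0)}2+\langle g,h\rangle+\frac d{dy}\Big)\mathcal E(h+yg)\Big|_{y=0}.$$
We integrate this against $\widetilde P_1(z_1)\widetilde P_2(z_2)$, degree by degree, and apply lemma \ref{lem:swap}. After the integration, the variables attached to $h$ satisfy $\sum|v_i|<1$. So the condition $\sum v_i>1$ requires a variable $v$ attached to $g$, and it requires $v>0$.

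It follows that $\mathcal E(h)$ may be replaced by $1$, and the derivative by
$$\int_\R\widehat\Phi(v)\,\nu\big((1-v,\infty)\big)dv=\frac1{2\pi i}\int_{(1)}\Phi\Big(\frac z{2\pi i}\Big)e^{-z}\exp\Big(-\int_0^\infty h(v)(e^{zv}-e^{-zv})\frac{dv}v\Big)\frac{dz}z .$$
Here $\nu$ is the convolution exponential of the measure $-h(|v|)dv/v$ on $\R$. The range $v<0$, added on the left, contributes nothing for the reason just given. For fixed $\eta$, all the series converge absolutely and uniformly on our lines.

Put $C_\eta=\exp\int_0^\infty\rho(v/\eta)^2e^{-v}dv/v$. For $\Re s,\Re s'\geq1$ we have
$$\int_0^\infty(e^{-sv}-e^{-s'v})\frac{dv}v=\log\frac{s'}s,\qquad\int_0^\infty|e^{-sv}-e^{-s'v}|\frac{dv}v\ll\log(|s|+|s'|).$$
Hence, as $\eta\to0$, the factor $C_\eta^{-1}e^{\langle h_{z_1},h_{z_2}\rangle}$ tends to $1/(z_1+z_2)$, and the last exponential tends to $\prod_i(z_i-z)/(z_i+z)$. Both have polynomial growth, uniformly in $\eta$. Dominated convergence gives (\ref{Jint}). \hfill$\Box$

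\subsection{Odd newforms}

Here we prove the second part of proposition \ref{pro:dens}. For odd $f$, the explicit formula (\cite{ILS}, section 4), with the central zero removed, is
$$D^*[\Phi](f)=\widehat\Phi(0)-\frac{\Phi(0)}2-2B(f)+O(1/\LL).$$
The coefficients of $B$ are $b(n)=\frac{\log p}\LL\widehat\Phi(\frac{\log n}\LL)$ if $n=p$ or $p^2$ with $p\neq N$, and $0$ otherwise. Admissibility gives $XZ\leq Q^{2-\delta}$ for some $\delta>0$. We sum the right member over $H_k^*(N)$ with the weight $\omega(f)(1-\varepsilon(f))M_{P_1}M_{P_2}$, and must find $\frac6{\pi^2}\LL(J+o(1))$.

\paragraph*{The constant term}
By (\ref{pet0}), (\ref{pet1}) and lemma \ref{lem:K}, applied with $1$ in place of $B$ and $B_c^\sharp=0$, the total weight is
$$a(1)+o(1)=\frac6{\pi^2}\LL\int P_1P_2+O(1).$$
This gives the terms $\widehat\Phi(0)-\Phi(0)/2$ in (\ref{Jint}). With the Cauchy--Schwarz inequality, it also shows that the error $O(1/\LL)$ contributes $O(1)$.

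\paragraph*{The diagonal term}
We have $a(p^2)\ll\LL$ and, with $v=\log p/\LL$,
$$a(p)=-\frac6{\pi^2}\LL\int_0^\infty\big(P_1(u+v)P_2(u)+P_1(u)P_2(u+v)\big)du+O(1+\LL/p).$$
By the prime number theorem, $-2\sum a(n)b(n)/n$ gives the integral over $v$ in (\ref{Jint}).

\paragraph*{The Kloosterman terms}
In $B_\chi$, we bound the squares and the primes dividing $c$ trivially with (\ref{gauss}). For the other primes we use (\ref{grh}) and $G_{\chi_0}(1)=\mu(c)$. This proves (\ref{hypB}) with
$$B_c^\sharp(z)=\frac{\mu(c)}{\sqrt c}\int_\R\widehat\Phi(v)Q^{(z+1/2)v}dv .$$
By lemma \ref{lem:K}, only $2K_1^\sharp$ remains. We restore the moduli $c>Q^{10}$, which are negligible, and put $s=z+1/2$:
$$K_1^\sharp=\frac1{2\pi i}\int\frac{\Gamma(\frac k2-s)}{\Gamma(\frac k2+s)}\Big(\frac{4\pi^2}N\Big)^s\Phi\Big(\frac{s\LL}{2\pi i}\Big)\sum_m\frac{a(m)}{m^{1-s}}\sum_{(c,N)=1}\frac{\mu(c)G_{\chi_0}(m)}{\varphi(c)c^{2s}}\,ds+o(1).$$
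The sum over $c$ converges absolutely for $\Re s>0$, so we may take $s=z/\LL$ with $\Re z=1$. Insert (\ref{coef}) and the integrals for $P_i$, with $s_i=z_i/\LL$ and $\Re z_i=2$. The sum over $c,d,m_1,m_2$ is an absolutely convergent Euler product. Its factor at $N$ is $1+O(1/N)$, and its factor at $p\neq N$ is
$$(1+p^{-1-s_1-s_2})\Big(1+\frac{p^{-2s}}{p-1}\Big)-(1-p^{-2s})\big(p^{s-1-s_1}+p^{s-1-s_2}-p^{2s-2-s_1-s_2}\big).$$
The product is therefore
$$\Pi_1\cdot\zeta(1+s_1+s_2)\zeta(1+2s)\prod_{i=1}^2\frac{\zeta(1+s_i+s)}{\zeta(1+s_i-s)},$$
where $\Pi_1$ is bounded and tends to $\prod_p(1-p^{-2})=6/\pi^2$ for fixed $z,z_1,z_2$. By (\ref{zeta}) and dominated convergence, $2K_1^\sharp$ gives the integral over $z$ in (\ref{Jint}). \hfill$\Box$

\subsection{Choice of the test function}

Take finitely many real even Schwartz functions $g_j$ and real smooth functions $P_j$. Assume that $P_j$ is compactly supported in $(0,\kappa_j)$ with $\kappa_j\leq1/2$, and that $\widehat g_j$ is supported in $|\xi|<1-\kappa_j$. Put $\Phi_{ij}(x)=(x^2-\beta^2)g_i(x)g_j(x)$. The triples $(\Phi_{ij},P_i,P_j)$ are admissible. Writing $M_j$ for the mollifier attached to $P_j$, we have
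$$\sum_{i,j}D^*[\Phi_{ij}]M_iM_j=\sum_{\ell\in\Z^*}(\tilde\gamma_{f,\ell}^2-\beta^2)\Big(\sum_jg_j(\tilde\gamma_{f,\ell})M_j(f)\Big)^2 .$$
This is non-negative if $\tilde\gamma_{f,1}\geq\beta$. By proposition \ref{pro:dens}, the upper limits in theorem \ref{th2} are thus at most $\beta$ as soon as
\begin{equation}\label{crit}
\int_\R(x^2-\beta^2)\Big[W(x)\int_0^{1/2}F(x,u)^2du+F^\flat(x)^2\Big]dx<0,
\end{equation}
where $F(x,u)=\sum_jg_j(x)P_j(u)$ and $F^\flat(x)=2\int_0^{1/2}F(x,u)\sin(\pi(1+2u)x)du$.

We check (\ref{crit}) for the function $F$ whose Fourier transform in $x$ is
$$\widehat F(\xi,u)=(1-2u)(2q+q^2),\qquad q=\max\big((1-u)^2-\xi^2,0\big),\qquad0\leq u\leq\tfrac12 .$$
This is enough. Indeed, the left member of (\ref{crit}) is continuous for the norm $(\iint(1+x^2)F^2)^{1/2}$, and $F$ is a limit of finite sums as above. To see this, cut $[0,1/2]$ into short intervals with right endpoints $\kappa_j$. Then approximate their indicator functions by $P_j$, and $F(\cdot,\kappa_j)$ by $g_j$.

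\paragraph*{End of the proof of theorem \ref{th2}}
Fix $u$, and write $H=\widehat F(\cdot,u)$ and $v=1-2u$. Since $\widehat W=\delta_0-\frac121_{[-1,1]}$, we find
\begin{align*}
\int F^2W\,dx&=\int H^2-\int_0^1H*H\\
&=\frac{v^2}{12600}\big(1213+5710v+10345v^2+8400v^3\\
&\hspace{28mm}+3850v^4+1316v^5+280v^6+40v^7\big),\\
4\pi^2\int x^2F^2W\,dx&=\int H'^2+(H*H)'(1)\\
&=\frac{v^2}{210}\big(340+1148v+1064v^2+420v^3+105v^4+28v^5\big).
\end{align*}
Next, the function
$$24i\,\widehat{F^\flat}(\xi)=24\int_0^{1/2}\big[\widehat F(\xi-\tfrac12-u,u)-\widehat F(\xi+\tfrac12+u,u)\big]du$$
is odd and supported in $[-\frac32,\frac32]$. It equals
$$\tfrac{245}8\xi-37\xi^3+10\xi^5\ \mbox{ on }[0,\tfrac12],\qquad 20y+5y^2-20y^3+6y^4\ \mbox{ on }[\tfrac12,\tfrac32],$$
where $y=\frac32-\xi$. Integrating these polynomials, with Plancherel's formula for $F^\flat$, we get the following values.
$$
\renewcommand{\arraystretch}{2.2}
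\begin{array}{|c|c|c|}
\hline
R(x)&\int R(x)dx&4\pi^2\int x^2R(x)dx\\
\hline
W(x)\int_0^{1/2} F(x,u)^2du&\dfrac{27227}{113400}>0.2400&\dfrac{3007}{1800}<1.6706\\
\hline
F^\flat(x)^2&\dfrac{40267}{114048}>0.3530&\dfrac{145399}{90720}<1.6028\\
\hline
\end{array}
$$
Since $3.2734/0.5930<5.521<4\pi^2(0.374)^2$, inequality (\ref{crit}) holds with $\beta=0.374$. \hfill$\Box$

\section{How small can the bound be?}\label{sec:limit}

We finish with a lower bound in the matrix model. A conjugacy class of $SO(2n)$, $USp(2n)$ or $SO(2n+1)$ determines angles $\vartheta_1,\dots,\vartheta_n\in[0,\pi]$, the forced eigenvalue of $SO(2n+1)$ being omitted. The analogue of $\tilde\gamma_{f,1}$ is $\min_jn\vartheta_j/\pi$.

\begin{proposition}\label{pro:limit} Let $\theta>0$. For each of these groups, there is a probability law for the angles with the following two properties.
\begin{itemize}
\item Every symmetric polynomial in $\cos\vartheta_1,\dots,\cos\vartheta_n$ of degree at most $2\theta n+1$ in each variable has the same mean as under Haar measure.
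\item As $n\to+\infty$, $\min_jn\vartheta_j/\pi$ is always at least $\frac1{2(1+\theta)}-o(1)$ for $SO(2n)$, and at least $\frac1{1+\theta}-o(1)$ for the other two groups.
\end{itemize}
\end{proposition}
\begin{proof}
Under Haar measure, the law of the angles is proportional to
$$\prod_{i<j}(\cos\vartheta_i-\cos\vartheta_j)^2\prod_jw(\vartheta_j)d\vartheta_j,$$
with $w(\vartheta)=1$, $\sin^2\vartheta$ and $\sin^2(\vartheta/2)$ respectively. Let $m=\lceil(1+\theta)n\rceil$, and replace each $w(\vartheta_j)d\vartheta_j$ by its Gauss quadrature with $m$ nodes. The weights of this rule are positive, and it is exact up to degree $2m-1\geq2(n-1)+2\theta n+1$ in $\cos\vartheta_j$. This proves the first property. The smallest node is $\pi/(2m)$, $\pi/(m+1)$ and $2\pi/(2m+1)$ respectively, which proves the second.
\end{proof}

These polynomials include the product of a characteristic polynomial by two mollifiers of total degree $2\theta n$, which is the analogue of proposition \ref{pro:first}. So no other mollifier of the same length improves the constants $1/(2(1+\theta))$ and $1/(1+\theta)$ in this model. They also include the densities of every level with support $\theta$. In particular, the best constant that follows from the densities assumed in theorem \ref{th2} lies between $1/3$ and $0.374$. We have not determined it.

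\end{document}
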